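\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title{The Hopf Structures of a Free Baxter Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrews, Guo, Keigher and Ono made the free Baxter algebra of weight
$\lambda$ on the empty set into a Hopf algebra. For every Noetherian
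base ring and every $\lambda$, we determine whether theirs is the only
Hopf structure up to isomorphism. Over an arbitrary commutative ring,
we also give a necessary and sufficient condition for the Hopf algebras
of two weights to be isomorphic. This corrects and completes their
isomorphism theorem.
\end{abstract}

\section{Introduction}

Many Hopf algebras in combinatorics are first met as algebras, and a
coproduct is found afterwards. One may then ask whether the product
left any choice. In this paper we answer this question for the simplest
free Baxter algebra.

Let $C$ be a commutative ring with identity and let $\lambda\in C$. A
commutative $C$-algebra is a {\it Baxter algebra of weight $\lambda$}
if it is equipped with a linear operator $P$ such that
\[ P(x)P(y)=P(xP(y))+P(yP(x))+\lambda P(xy). \]
By the work of Guo and Keigher~\cite{GK}, the free Baxter algebra on
the empty set is the {\it $\lambda$-divided power algebra}
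$A_\lambda=\bigoplus_{n\ge0}Ca_n$, in which $a_0=1$, $P(a_n)=a_{n+1}$
and
\[ a_ma_n=\sum_{k=0}^m\lambda^k\binom{m+n-k}{m}\binom mk a_{m+n-k}. \]
In terms of $a(T)=\sum a_nT^n$, the product formula reads
\begin{equation}\label{eq:prod}
 a(T)\,a(U)=a(T+U+\lambda TU).
\end{equation}

Andrews, Guo, Keigher and Ono~\cite[Theorem 1.1]{AGKO} proved that
$A_\lambda$ is a Hopf algebra. We recall the structure in the form that
we will use. For a commutative $C$-algebra $B$, let $G_\lambda(B)$ be
the set of algebra homomorphisms $g:A_\lambda\to B$. We identify $g$
with the series $g(T)=\sum g(a_n)T^n$. Then $G_\lambda(B)$ is the set
of solutions of (\ref{eq:prod}) in $1+TB[[T]]$, and these form a group
under multiplication. Thus $A_\lambda$ is a Hopf algebra
$\cala_\lambda$, with
\[ \Delta(a(T))=a(T)\otimes a(T),\qquad \vep(a(T))=1,\qquad
   S(a(T))=a(T)^{-1}. \]
Each $g\in G_\lambda(C)$ defines an algebra automorphism
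$a(T)\mapsto a(T)/g(T)$, which we call a {\it translation}. It carries
the above structure to the one given by
\begin{equation}\label{eq:trans}
 \Delta_g(a(T))=\frac{a(T)\otimes a(T)}{g(T)},\qquad \vep_g(a(T))=g(T).
\end{equation}
The Hopf algebra of~\cite{AGKO} is the case $g=1+\lambda T$, so it is
isomorphic to $\cala_\lambda$.

The theorem of~\cite{AGKO} has been extended by constructing coproducts
on larger Baxter algebras~\cite{EG,ZGG,GTY}, most recently by Guo, Xie
and Zhang~\cite{GXZ}, who note that their coproduct on $A_\lambda$
differs from that of~\cite{AGKO}. In arithmetic geometry $G_\lambda$ is
known as the Cartier dual of the formal group $T+U+\lambda TU$; see
Sekiguchi and Suwa~\cite{SS} and Drinfeld~\cite[Appendix D]{Dr}.
Classification results in the graded setting are due to
Kie{\l}pi\'nski~\cite{Ki} and, for quasi-shuffle algebras over perfect
fields, to Kuhn~\cite{Ku}. To our knowledge, it has not been determined
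when $A_\lambda$ has other Hopf structures.

By a {\it Hopf structure} on $A_\lambda$ we mean any Hopf $C$-algebra
whose underlying algebra is $A_\lambda$. It need not be cocommutative,
or compatible with a grading, a filtration or the operator $P$. Our
main result, proved in Section~\ref{sec:hopf}, is

\begin{theorem}\label{thm:main}
Let $C$ be Noetherian and let $\lambda\in C$. Every Hopf structure on
$A_\lambda$ is isomorphic to $\cala_\lambda$ if and only if there is no
prime number $p$ for which one of the following holds.
\begin{enumerate}
\item[{\rm(a)}] In some nonzero direct factor of the ring $C$ we have
$p=\lambda^{p-1}\sigma$ with $\sigma$ nilpotent.
\item[{\rm(b)}] Some minimal prime $\fq$ of $C$ contains $p$ and
$\lambda$, and the ideal $(p,\lambda^{(p-1)p^i})$ of $C_\fq$ is
principal for every $i\ge0$.
\end{enumerate}
\end{theorem}

Uniqueness holds over every ring without $\ZZ$-torsion, Noetherian or
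not. If such a ring is reduced, then (\ref{eq:trans}) lists all the
Hopf structures (Proposition~\ref{pp:tf}). Uniqueness always fails in
prime characteristic. Yet it holds over $(\ZZ/p^2)[\lambda]$, and even
over a ring with eight elements (Example~\ref{ex:rings}). The criterion
is false without the Noetherian hypothesis (Example~\ref{ex:nn}), and
we do not give a replacement for non-Noetherian rings with torsion.

\smallskip

In Section~\ref{sec:iso} we compare different weights, a problem raised
in~\cite{AGKO}. Here no hypothesis on $C$ is needed.

\begin{theorem}\label{thm:iso}
Let $C$ be a commutative ring and let $\lambda,\nu\in C$. The Hopf
algebras $\cala_\lambda$ and $\cala_\nu$ are isomorphic if and only if
there is a unit $c$ of $C$ such that, for every prime number $p$, there
is a sequence $c_0=c,c_1,c_2,\ldots$ in $C$ with
\begin{equation}\label{eq:rec}
 p\,c_{i+1}=\nu^{p-1}c_i^{\,p}-\lambda^{(p-1)p^i}c_i\qquad(i\ge0).
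\end{equation}
The isomorphisms $\cala_\lambda\to\cala_\nu$ correspond bijectively to
the choices of $c$ and of these sequences.
\end{theorem}

No fixed number of the equations (\ref{eq:rec}) suffices in general
(Example~\ref{ex:trunc}), but they can be solved for the rings most
often used.

\begin{coro}\label{co:iso}
Let $\lambda,\nu\in C$.
\begin{enumerate}
\item If $C$ is a $\QQ$-algebra, then $\cala_\lambda\cong\cala_\nu$.
\item If $pC=0$ for a prime $p$, then $\cala_\lambda\cong\cala_\nu$ if
and only if $\lambda^{p-1}=(c\nu)^{p-1}$ for a unit $c$.
\item Let $C$ be a domain of characteristic zero that is finitely
generated over $\ZZ$. Then $\cala_\lambda\cong\cala_\nu$ if and only if
$m\lambda=nc\nu$ for a unit $c$ and coprime positive integers $m,n$
such that $\lambda^{p-1},\nu^{p-1}\in pC$ for every prime $p\mid mn$.
In particular, over $\ZZ$ the condition is that $\lambda$ and $\nu$
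have the same prime divisors.
\end{enumerate}
\end{coro}

The first statement is an instance of Hoffman's exponential
isomorphism~\cite{Ho}. We include it because it shows that
\cite[Theorem 1.2]{AGKO} needs correction. In fact each of the three
parts of that theorem fails for some ring (Example~\ref{ex:false}).

\section{On Hopf structures of $\lambda$-divided power algebras}
\label{sec:hopf}

In this section we write $A=A_\lambda$. After some preliminaries, we
prove in Section~\ref{ss:uniq} that the Hopf structure is unique when
(a) and (b) fail. In Section~\ref{ss:other} we construct a second
structure when either of them holds.

\subsection{Preliminaries}

Let $A^+$ be the kernel of $\vep$, let $x=a_1$, and let $\pi:A\to C$
take the coefficient of $a_1$. The product $a_ma_n$ involves only the
$a_i$ with $i\ge\max(m,n)$, so the multiplication extends to
$\widehat A=\prod_{n\ge0}Ca_n$. We write $k(\fp)$ for the residue field
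at a prime $\fp$.

Suppose for a moment that $C=\ZZ[\lambda]$ with $\lambda$ an
indeterminate. Since $(1+\lambda T)^{x/\lambda}$ satisfies
(\ref{eq:prod}), $A$ is the graded subring of $\QQ[\lambda,x]$ with
basis $a_n=\lambda^n\binom{x/\lambda}{n}$. Its homogeneous elements of
degree $n$ are the $\lambda^nf(x/\lambda)$, where $f$ is an
integer-valued polynomial of degree at most $n$. By Fermat's theorem,
if $h\in A^+$ is homogeneous of degree $n$ and $p$ is prime, then
\begin{equation}\label{eq:fermat}
 h^p=\lambda^{(p-1)n}h+p\,h^\flat
\end{equation}
with $h^\flat\in A^+$ homogeneous of degree $pn$. Reducing modulo
$\lambda$, we find
\begin{equation}\label{eq:flat}
 a_n^\flat\equiv\frac{(pn)!}{p\,(n!)^p}\,a_{pn}\pmod\lambda
 \qquad(n\ge1).
\end{equation}
Put $x_{p,0}=x$ and $x_{p,i+1}=x_{p,i}^\flat$. When $p$ is fixed we
write $x_i=x_{p,i}$ and $\alpha_i=\lambda^{(p-1)p^i}$, so that
\begin{equation}\label{eq:rel}
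 x_i^p=\alpha_ix_i+p\,x_{i+1}.
\end{equation}
These elements and identities specialize to every pair $(C,\lambda)$.
The next lemma is a homogeneous form of the presentation of the
integer-valued polynomials by Fermat polynomials; see
Elliott~\cite{El}.

\begin{lemma}\label{lem:pres}
\begin{enumerate}
\item Let $C$ be a $\ZZ_{(p)}$-algebra. If $n=\sum n_ip^i$ with
$0\le n_i<p$, then $M_n=\prod x_i^{n_i}$ is a unit multiple of $a_n$
plus a combination of $a_0,\ldots,a_{n-1}$. Hence the $M_n$ are a basis
of $A$.
\item For any $C$, the commutative algebra $A$ is presented by the
generators $x$ and $x_{p,i}$ {\rm(}$p$ prime, $i\ge1${\rm)} and the
relations {\rm(\ref{eq:rel})}. The same generators and relations
present $A^+$ as an algebra without identity.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\QQ[\lambda,x]$, the element $M_n$ has degree $n$ in $x$ and
leading coefficient $p^{-v}$, where
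$v=\sum n_i(p^i-1)/(p-1)=v_p(n!)$. This proves the first statement.

For the second we may take $C=\ZZ[\lambda]$. Let $A'$ be the algebra
with the given presentation. In $A'\otimes\ZZ_{(p)}$, the relations for
the primes other than $p$ just eliminate the corresponding generators.
Rewriting $x_i^p$ by (\ref{eq:rel}) lowers the number of factors in a
monomial, so the $M_n$ span $A'\otimes\ZZ_{(p)}$. Hence $A'\to A$ is
bijective after localization at each $p$, and so is bijective. The
statement on $A^+$ follows because the relations have no constant term.
\end{proof}

We also need the universal property of cofree Hopf algebras, which goes
back to Newman and Radford~\cite{NR}. We state it for a source that
need not be connected. Convolution is denoted by $\star$.

\begin{lemma}\label{lem:univ}
Let $H$ be a commutative bialgebra with augmentation ideal $H^+$. Let
$f:H\to C$ be a linear map with $f(1)=0$ and
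$f(hh')=\lambda f(h)f(h')$ for $h,h'\in H^+$. Then
\[ \varphi_f:H\to\widehat A,\qquad
   h\mapsto\sum_{n\ge0}f^{\star n}(h)\,a_n \]
is an algebra homomorphism. If its image lies in $A$, it is a bialgebra
homomorphism $H\to\cala_\lambda$. Every such bialgebra homomorphism
$\varphi$ arises from a unique $f$, namely $f=\pi\varphi$.
\end{lemma}

\begin{proof}
Let $\mu$ be the multiplication of $H$. The hypothesis says that
$f\mu=f\otimes\vep+\vep\otimes f+\lambda f\otimes f$. As $\mu$ is a
coalgebra map,
\[ f^{\star n}\mu=(f\otimes\vep+\vep\otimes f
   +\lambda f\otimes f)^{\star n}. \]
By (\ref{eq:prod}), the coefficient of $f^{\star i}\otimes f^{\star j}$
in the expansion of the right side is the coefficient of $a_n$ in
$a_ia_j$. So $\varphi_f$ is multiplicative. Compatibility with the
coproducts is the identity
$f^{\star i}\star f^{\star j}=f^{\star(i+j)}$. Finally, $\pi$ satisfies
the hypothesis on $\cala_\lambda$, and there $\pi^{\star n}$ takes the
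coefficient of $a_n$. This gives the last statement.
\end{proof}

A map of free modules that is bijective modulo a nilpotent ideal is
bijective. We will use this together with another standard fact.

\begin{lemma}\label{lem:fibre}
Let $C$ be Noetherian. A map of free $C$-modules that is bijective over
every $k(\fp)$ is bijective.
\end{lemma}

\begin{proof}
View the map as a complex $K$, and suppose that $I$ is maximal among
the ideals for which $K\otimes C/I$ is not exact. For $b\notin I$,
tensor $K$ with the exact sequence
$0\to C/(I:b)\to C/I\to C/(I,b)\to0$. If $I$ is not prime, we can
choose $b$ with $(I:b)\ne I$, and we get a contradiction. If $I$ is
prime, every $b\notin I$ acts bijectively on the homology of
$K\otimes C/I$. This homology is then that of $K\otimes k(I)$, which is
zero.
\end{proof}

\subsection{Uniqueness}\label{ss:uniq}

Let $H$ be a Hopf structure on $A$, with coproduct $\Delta'$. Its
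counit is an element of $G_\lambda(C)$. After a translation we may, and
will, assume that the counit is $\vep$. The hypothesis of
Lemma~\ref{lem:univ} does not involve the coproduct, so it holds for
$f=\pi$. With convolution now taken in $H$, we obtain an algebra
homomorphism
\[ \varphi:A\to\widehat A,\qquad
   h\mapsto\sum_{n\ge0}\pi^{\star n}(h)\,a_n . \]
It preserves the augmentation, and its matrix is compatible with change
of the base ring. If $\varphi$ maps $A$ bijectively onto $A$, then
$H\cong\cala_\lambda$.

Put $D=(\pi\otimes\id)\Delta'$. Then
$D^n=(\pi^{\star n}\otimes\id)\Delta'$ and $\pi^{\star n}=\vep D^n$.
Hence $\varphi(A)\subseteq A$ if and only if $D$ is locally nilpotent.
This condition can be checked modulo a nilpotent ideal $J$: if it holds
modulo $J$, each element of $J^rA$ is sent into $J^{r+1}A$ by a power
of $D$.

Call a prime $\fp$ of $C$ {\it good} if, over $k(\fp)$, the map
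$\varphi$ sends $A$ bijectively onto $A$.

\begin{lemma}\label{lem:good}
If $C$ is Noetherian and all its primes are good, then
$H\cong\cala_\lambda$.
\end{lemma}

\begin{proof}
The operator $D$ is locally nilpotent modulo each of the finitely many
minimal primes, hence modulo the nilradical, which is nilpotent. So
$\varphi(A)\subseteq A$, and Lemma~\ref{lem:fibre} applies.
\end{proof}

We will show that, when (b) fails, goodness is constant along each
irreducible component of $\mathrm{Spec}\,C$. We start in characteristic
zero.

\begin{prop}\label{pp:tf}
Let $C$ be any ring without $\ZZ$-torsion. Then $H\cong\cala_\lambda$.
If $C$ is also reduced, then $\Delta'=\Delta$. In that case the Hopf
structures on $A$ are exactly those in {\rm(\ref{eq:trans})}.
\end{prop}

\begin{proof}
First let $C$ be an algebraically closed field. Then $A=C[x]$, and
$\Delta'(x)=F(x,y)$ is a group law on the affine line with identity
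$0$. Multiplication by a fixed element is an automorphism of the line,
so $F$ has degree one in each variable. Thus $F=x+y+bxy$. If $b\ne0$,
then $F(x,-1/b)$ is constant, which is impossible. So $\Delta'=\Delta$.

In general put $C_\QQ=C\otimes\QQ$, so that $A\subseteq C_\QQ[x]$. The
finitely many coefficients of $\Delta'(x)-\Delta(x)$ lie in every prime
of $C_\QQ$. They therefore generate a nilpotent ideal of $C_\QQ$. Let
$J$ be its intersection with $C$. Then $\Delta'\equiv\Delta$ and
$\varphi\equiv\id$ modulo $J$. Hence $\varphi(A)\subseteq A$ and
$\varphi$ is bijective. If $C$ is reduced, then $J=0$.
\end{proof}

\begin{lemma}\label{lem:etale}
Let $C$ be a domain of characteristic $p$ and let $\lambda\ne0$. Then
either all primes of $C$ are good or none is.
\end{lemma}

\begin{proof}
Write $\varphi(a_n)=\sum_m c_{nm}a_m$. By (\ref{eq:fermat}) we have
$a_n^p=\lambda^{(p-1)n}a_n$. Applying $\varphi$ gives
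$\lambda^{(p-1)m}c_{nm}^p=\lambda^{(p-1)n}c_{nm}$. So in the fraction
field, $c_{nm}=b_{nm}\lambda^{n-m}$ with $b_{nm}\in\FF_p$.

If $\lambda$ is a unit, a prime is good exactly when $(b_{nm})$ is the
matrix of an automorphism of $\bigoplus_{n\ge0}\FF_p$. If $\lambda$ is
not a unit, then $b_{nm}=\lambda^{m-n}c_{nm}$ is not a unit for $m>n$,
and so is zero. Then $\varphi$ is triangular, and a prime is good
exactly when all $b_{nn}$ are nonzero. Neither condition depends on the
prime.
\end{proof}

It remains to study the primes containing both $p$ and $\lambda$. Fix
$p$, and let $\beta_{ik}\in C$ be the coefficient of $a_{p^k}$ in
$\varphi(x_i)$. Note that $\beta_{00}=\pi(x)=1$. Since $p$ divides
$\binom{p^k}{m}$ for $0<m<p^k$, the product formula shows that
\begin{equation}\label{eq:dec}
 \text{for $m,n\ge1$, the coefficient of $a_{p^k}$ in $a_ma_n$ lies in
 $(p,\lambda)$.}
\end{equation}

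\begin{lemma}\label{lem:diag}
Let $\fp$ be a prime containing $p$, $\lambda$ and all $\beta_{ik}$
with $k>i$. Then $\fp$ is good if and only if it contains no
$\beta_{ii}$.
\end{lemma}

\begin{proof}
We may take $C=k(\fp)$, so that
$A=C[x_0,x_1,\ldots]/(x_0^p,x_1^p,\ldots)$. Put $I=A^+$. As
$\lambda=0$, each $M_n$ is a nonzero multiple of $a_n$. By
(\ref{eq:dec}), the functional $\pi^{\star p^k}$ vanishes on $I^2$. It
also vanishes on $1$ and on $x_0,\ldots,x_{k-1}$, hence on all $a_n$
with $n<p^k$. Since $D^{p^k}=(\pi^{\star p^k}\otimes\id)\Delta'$, the
operator $D$ is locally nilpotent. Thus $\varphi$ is a bialgebra map
$H\to\cala_\lambda$.

On $I/I^2$, in the basis $(x_i)$, the map $\varphi$ is triangular, and
its diagonal entries are nonzero multiples of the $\beta_{ii}$. If
$\varphi$ is bijective, these entries are nonzero. Conversely, suppose
that they are nonzero. The graded ring $\bigoplus I^n/I^{n+1}$ is the
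symmetric algebra of $I/I^2$ modulo the $p$th powers of linear forms,
so $\varphi$ is bijective on it. As $\bigcap I^n=0$, the map $\varphi$
is injective. Its image is an infinite-dimensional subcoalgebra of
$\cala_\lambda$. It is therefore stable under the shift
$a_n\mapsto a_{n-1}$, $a_0\mapsto0$, and contains an element with
leading term $a_n$ for every $n$. So the image is $A$.
\end{proof}

The next lemma is the main step. It uses the relations (\ref{eq:rel})
modulo $p\fm$, where they say more than they do in characteristic $p$.

\begin{lemma}\label{lem:key}
Let $(C,\fm)$ be a local ring with $p,\lambda\in\fm$. Suppose that
$\alpha_h\notin(p)$ and $p\notin(\alpha_h)$ for some $h\ge0$. Then
$\beta_{ik}\in\fm$ for all $k>i$, and the residue of each $\beta_{ii}$
lies in $\FF_p$. If $h=0$, these residues are nonzero.
\end{lemma}

\begin{proof}
For $k\ge1$ put $u_k=(p^k)!/\big(p\,((p^{k-1})!)^p\big)$, an integer
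prime to $p$. Let $y=\sum_{n\ge1}b_na_n\in\widehat A$. To find the
coefficient of $a_{p^k}$ in $y^p$, we may discard the terms of $y$ with
$n>p^k$. Then $y^p-\sum b_n^pa_n^p$ lies in $p(A^+)^2$. By
(\ref{eq:fermat}), (\ref{eq:flat}) and (\ref{eq:dec}), the coefficient
is therefore congruent to
$\alpha_kb_{p^k}^p+p\,u_kb_{p^{k-1}}^p$ modulo $p\fm$. Taking
$y=\varphi(x_i)$ and using (\ref{eq:rel}), we obtain, for $i\ge0$ and
$k\ge1$,
\begin{equation}\label{eq:key}
 \alpha_k\beta_{ik}^p-\alpha_i\beta_{ik}\equiv
 p\,(\beta_{i+1,k}-u_k\beta_{i,k-1}^p)\pmod{p\fm}.
\end{equation}

Let $i\le h$, so that $\alpha_i\notin(p)$. The left side of
(\ref{eq:key}) lies in $(p)$. For $k>i$ it is $\alpha_i\beta_{ik}$
times a unit, so $\beta_{ik}\in\fm$. For $k=i\ge1$ it is
$\alpha_i(\beta_{ii}^p-\beta_{ii})$, so
$\beta_{ii}^p\equiv\beta_{ii}\pmod\fm$. Together with $\beta_{00}=1$,
this proves the assertions for $i\le h$.

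Now let $k>i\ge h$. The left side of (\ref{eq:key}) lies in
$(\alpha_h)$. Since $p\notin(\alpha_h)$, we must have
\[ \beta_{i+1,k}\equiv u_k\beta_{i,k-1}^p\pmod\fm . \]
All the assertions follow by induction on $i$.
\end{proof}

We can now prove one direction of Theorem~\ref{thm:main}.

\begin{prop}\label{pp:uniq}
Let $C$ be Noetherian, and suppose that {\rm(a)} and {\rm(b)} fail for
every $p$. Then $H\cong\cala_\lambda$.
\end{prop}

\begin{proof}
We may assume that $\mathrm{Spec}\,C$ is connected. Let $\fq$ be a
minimal prime. We claim that either all the primes containing $\fq$ are
good or none is. If $C/\fq$ has characteristic zero, they are all good
by Proposition~\ref{pp:tf}. If $p\in\fq$ and $\lambda\notin\fq$, the
claim is Lemma~\ref{lem:etale}. Let $p,\lambda\in\fq$. Since (b) fails,
some ideal $(p,\alpha_h)$ of $C_\fq$ is not principal, and
Lemma~\ref{lem:key} applies to $C_\fq$. So in $C/\fq$ we have
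$\beta_{ik}=0$ for $k>i$ and $\beta_{ii}\in\FF_p$. The claim now
follows from Lemma~\ref{lem:diag}.

By connectedness and Lemma~\ref{lem:good}, it is enough to find one
good prime. A prime of residue characteristic zero is good. If there is
no such prime, then $C\otimes\QQ=0$, and by connectedness some prime
number $p$ is nilpotent in $C$. In this case
\begin{equation}\label{eq:not}
 \alpha_0\notin pC_\fp\quad\text{for every prime }\fp,
\end{equation}
since otherwise any minimal prime contained in $\fp$ would satisfy (b).

Suppose that $p=\alpha_0\sigma$ with $\sigma\in C$. By (\ref{eq:not}),
$\sigma$ lies in every prime. So $\sigma$ is nilpotent and (a) holds,
contrary to our assumption. Hence $p\notin\alpha_0C_\fm$ for some
maximal ideal $\fm$, which necessarily contains $p$ and $\lambda$. By
(\ref{eq:not}), Lemma~\ref{lem:key} applies to $C_\fm$ with $h=0$. By
Lemma~\ref{lem:diag}, $\fm$ is good.
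\end{proof}

\subsection{Existence of Other Hopf Structures}\label{ss:other}

Both constructions begin by writing $G_\lambda$ as an extension of a
finite group scheme. Let $j\ge1$, and suppose that
$p=\alpha_{j-1}\sigma$ in $C$ with $\sigma$ nilpotent. Then $p$ is
nilpotent, so $C$ is a $\ZZ_{(p)}$-algebra. Put
\[ \nu=\lambda^{p^j},\qquad \bar A=A/(x_j,x_{j+1},\ldots), \]
and let $Z(B)\subseteq G_\lambda(B)$ be the set of homomorphisms that
factor through $\bar A$. By Lemma~\ref{lem:pres}, $\bar A$ is obtained
from $C$ by adjoining $x_{j-1},\ldots,x_0$ in turn, each subject to one
monic equation of degree $p$. So the images $\bar a_r$ of the $a_r$
with $r<p^j$ are a basis of $\bar A$.

We use the isogeny $((1+\lambda T)^p-1)/\lambda^p$, familiar from the
theory of Sekiguchi and Suwa~\cite{SS}. If $p=\rho^{p-1}\theta$, put
\[ \psi_\rho(T)=T^p+\theta\sum_{r=1}^{p-1}\frac1p\binom pr
   \rho^{r-1}T^r . \]
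Then $1+\rho^p\psi_\rho(T)=(1+\rho T)^p$. Working first in the domain
$\ZZ[\rho,\theta]/(p-\rho^{p-1}\theta)$, we see that $\psi_\rho$ is a
homomorphism from the law $T+U+\rho TU$ to the law $T+U+\rho^pTU$. For
$\rho=\lambda^{p^i}$ with $0\le i<j$, we may take $\theta\in(\sigma)$.
Composing these $j$ maps gives a monic polynomial $\psi$ of degree
$p^j$, without constant term, such that
\[ \psi\equiv T^{p^j}\!\!\pmod\sigma,\qquad
   \psi(T+U+\lambda TU)=\psi(T)+\psi(U)+\nu\psi(T)\psi(U). \]

\begin{lemma}\label{lem:split}
For every $C$-algebra $B$, the map
\[ Z(B)\times G_\nu(B)\to G_\lambda(B),\qquad
   (z,w)\mapsto z(T)\,w(\psi(T)) \]
is bijective.
\end{lemma}

\begin{proof}
We must show that the corresponding map
$A\to\bar A\otimes A_\nu$ is bijective, and we may work modulo
$\sigma$. The map is then
$a_n\mapsto\sum_m\bar a_{n-p^jm}\otimes a_m$. Give the basis element
$\bar a_r\otimes a_m$, where $r<p^j$, the index $r+p^jm$. The term with
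$m=\lfloor n/p^j\rfloor$ is the basis element of index $n$. The other
terms are combinations of basis elements of smaller index.
\end{proof}

Thus $Z(B)$ is a set of coset representatives, containing $1$, for the
subgroup $G_\nu(B)$. For $z,z'\in Z(B)$ write
\begin{equation}\label{eq:coc}
 z(T)z'(T)=(z\oplus z')(T)\cdot\kappa(z,z')(\psi(T)).
\end{equation}
Then $\oplus$ is a commutative group law on $Z(B)$, and $\kappa$ is a
normalized symmetric $2$-cocycle with values in $G_\nu(B)$. Both are
natural in $B$.

\begin{prop}\label{pp:a}
If {\rm(a)} holds, then $A$ has a Hopf structure that is not isomorphic
to $\cala_\lambda$.
\end{prop}

\begin{proof}
We may assume that the direct factor is $C$. Take $j=1$. By
Lemma~\ref{lem:split}, $A\cong\bar A\otimes A_\nu$ as algebras. Give
$\bar A$ the Hopf structure defined by $\oplus$, and take its tensor
product with $\cala_\nu$. Over a residue field $k$, the dual algebra of
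this Hopf algebra contains the dual of $\bar A$. The latter is an
augmented algebra of dimension $p$, so it has zero divisors. But the
dual algebra of $\cala_\lambda$ over $k$ is the domain $k[[T]]$.
\end{proof}

In case (b), the component defined by $\fq$ may meet components on
which the coproduct is forced. So we need a family of Hopf structures
that passes through $\cala_\lambda$ and can be written with finitely
many denominators. For $\lambda=0$ the family is the familiar law
$x+y+txy$ on divided powers, which for $t=1$ is the divided power hull
of the identity in the multiplicative group. In general we also have to
deform the cocycle $\kappa$.

\begin{lemma}\label{lem:family}
Let $R$ be a ring in which $p$ and $\lambda$ are nilpotent, and let
$j\ge0$. Suppose that $\alpha_j\in pR$ and, if $j\ge1$, that
$p=\alpha_{j-1}\sigma$ with $\sigma$ nilpotent. Then, over the
polynomial ring $R[t]$, the algebra $A$ has a Hopf structure with
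counit $\vep$ and a coproduct $\Delta^t$ such that
\begin{enumerate}
\item $\Delta^t(a(T))=(a(T)\otimes a(T))\,V(T)$, where $V$ is a
polynomial in $T$ over $A\otimes A$ and $V\equiv1\pmod t$;
\item some quotient Hopf algebra has underlying algebra $A_\nu$, where
$\nu=\lambda^{p^j}$, and in it $1+tx$ is group-like.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:split} over $R$. If $j=0$, we take $Z(B)=\{1\}$
and $\psi=T$. Write $N(B)=G_\nu(B)$ additively. Call $w\in N(B)$
{\it finite} if $w(T)$ is a polynomial.

\smallskip
{\it Step 1. The values of $\kappa$ are finite.} We may assume $j\ge1$.
The algebra $\bar A$ is defined and graded over $\ZZ_{(p)}[\lambda]$,
with a basis in degrees less than $p^j$. So
$\bar a_n\in\lambda^{n-p^j+1}\bar A$ for $n\ge p^j$, and over $R$ it
vanishes for large $n$. By (\ref{eq:fermat}), $\bar a_n$ is nilpotent
for $n\ge1$. Hence each $z\in Z(B)$ is a unit of $B[T]$, and
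$\kappa(z,z')(\psi(T))$ is a polynomial by (\ref{eq:coc}).

Every element of $B[[T]]$ is uniquely of the form
$\sum_{r<p^j}T^rf_r(\psi(T))$ with $f_r\in B[[T]]$. Indeed, this is
clear on the graded pieces of the finite filtration by the ideals
$(\sigma^iB)[[T]]$. Since $\psi$ is monic, the $f_r$ are polynomials
when the element is. So $\kappa(z,z')$ is finite.

\smallskip
{\it Step 2. A second group law on $N$.} Since $\nu^{p-1}\in pR$, the
ring $R$ is an algebra over
\[ R_0=\ZZ_{(p)}[\nu,\tau]/(\nu^{p-1}-p\tau)\subseteq\QQ[\nu], \]
where $\nu$ and $\tau$ are regarded as indeterminates. This ring
contains $\nu^{n-1}/n$ and $\nu^n/n!$ for all $n\ge1$. So
$\ell(T)=\log(1+\nu T)/\nu$ lies in $T+T^2R_0[[T]]$. The identity
$a(T)=\exp(x\ell(T))$ shows that the $\gamma_r=x^r/r!$ are a second
basis of $A_\nu$ over $R_0$. Thus $A_\nu$ is the usual divided power
algebra over $R_0$, and $A_\nu^+$ is closed under $h\mapsto h^r/r!$ for
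$r\ge1$.

Let $B$ be an $R_0[t]$-algebra. For $w\in N(B)$ put $w_1=w(x)$ and
$w^\natural(Y)=\sum w(\gamma_r)Y^r$. Then $w(T)=w^\natural(\ell(T))$,
and $w\mapsto w^\natural$ identifies $N(B)$ with $G_0(B)$. The rule
$(bw)^\natural(Y)=w^\natural(bY)$ makes $N(B)$ a $B$-module, and
$w\mapsto w_1$ is linear. Since $x^r=r!\,\gamma_r$, we have
\begin{equation}\label{eq:sym}
 (w_1w')^\natural(Y)=\sum_r r!\,w(\gamma_r)w'(\gamma_r)Y^r .
\end{equation}
So $(w,w')\mapsto w_1w'$ is a commutative and associative bilinear
product. Hence
\[ w*w'=w+w'+t\,w_1w' \]
is commutative and associative, with identity $0$, and
\begin{equation}\label{eq:char}
 1+t(w*w')_1=(1+tw_1)(1+tw'_1).
\end{equation}

Suppose now that $B$ is an $R[t]$-algebra. Then $w_1$ is nilpotent, and
$-(1+tw_1)^{-1}w$ is an inverse of $w$ for $*$. Call $w$ {\it small} if
$w^\natural$ is a polynomial. The small elements form a submodule,
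which contains all $w_1w'$ by (\ref{eq:sym}). The element $\nu^{n-1}/n$
of $R_0$ is a multiple of $\nu^{n-1-(p-1)v_p(n)}$, so $\ell$ is a
polynomial over $R$. Therefore small elements are finite.

\smallskip
{\it Step 3. Passing from $+$ to $*$.} For an $R_0[t]$-algebra $B$ and
$m\ge1$, define $\delta_m:N(B)\to N(B)$ by
$\delta_m(w)(\gamma_r)=w(a_m^r/r!)$. Then $\delta_1=\id$ and
$\delta_m(w)_1=w(a_m)$. For $r\ge1$ the product formula gives
\begin{equation}\label{eq:dp}
 \frac{a_m^r}{r!}=\sum_{i=m}^{mr}n_i\,\frac{\nu^{mr-i}}{r!}\,a_i
\end{equation}
with integers $n_i$ depending on $m$ and $r$. If $w(T)$ is a polynomial
of degree at most $d$, it follows that $\delta_m(w)=0$ for $m>d$. So
for finite $w$ we can define
\[ e(w)=\sum_{m\ge1}t^{m-1}\delta_m(w). \]
Then $1+t\,e(w)_1$ is the value $w(t)$ of the polynomial $w(T)$ at $t$.
We claim that
\begin{equation}\label{eq:hom}
 e(w+w')=e(w)*e(w')\quad\text{for finite }w,w'.
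\end{equation}
It suffices to treat the universal pair of degree at most $d$. This is
defined over $B=(A_\nu/J_d\otimes_{R_0}A_\nu/J_d)[t]$, where $J_d$ is
the ideal spanned by the $a_i$ with $i>d$. In this ring $t$ and the
nonzero integers are not zero divisors, so an element $v\in N(B)$ is
determined by $1+tv_1$. For both sides of (\ref{eq:hom}) this quantity
is $w(t)w'(t)$, by (\ref{eq:char}). This proves the claim.

If $m\ge2$ and $i\le d\le r$, the coefficient of $a_i$ in
(\ref{eq:dp}) lies in $\nu^{r-d}R_0$, because $\nu^r/r!\in R_0$. So
over an $R[t]$-algebra, $\delta_m(w)$ is small for finite $w$ and
$m\ge2$. Hence $e(w)-w$ is small.

\smallskip
{\it Step 4. The deformed law.} Let $B$ be an $R[t]$-algebra. On
$G_\lambda(B)=Z(B)\times N(B)$ define
\[ (z,w)\odot(z',w')=\big(z\oplus z',\ w*w'*e(\kappa(z,z'))\big). \]
By Step 1 and (\ref{eq:hom}), $e\kappa$ is a normalized $2$-cocycle
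with values in the abelian group $(N(B),*)$. So $\odot$ is a group law
with identity $(1,0)$. It is natural in $B$, and so defines a Hopf
structure on $A$. The subgroup $\{1\}\times N$ and (\ref{eq:char}) give
the second statement of the lemma.

For $g=(z,w)$ and $g'=(z',w')$ we have
$(g\odot g')(T)=g(T)g'(T)v(\psi(T))$, where
\[ v=\big(w*w'*e(\kappa(z,z'))\big)-\big(w+w'+\kappa(z,z')\big). \]
By Steps 2 and 3, $v$ is small and hence finite. It vanishes when
$t=0$. Taking $B=A\otimes A$, $g=a(T)\otimes1$ and $g'=1\otimes a(T)$
gives the first statement, with $V(T)=v(\psi(T))$.
\end{proof}

\begin{prop}\label{pp:b}
If $C$ is Noetherian and {\rm(b)} holds, then $A$ has a Hopf structure
that is not isomorphic to $\cala_\lambda$.
\end{prop}

\begin{proof}
In the Artinian local ring $C_\fq$ both $p$ and $\lambda$ are
nilpotent. Let $j\ge0$ be least with $\alpha_j\in pC_\fq$. If $j\ge1$,
the principal ideal $(p,\alpha_{j-1})$ of this local ring is generated
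by $p$ or by $\alpha_{j-1}$, and it is not generated by $p$. So
$p=\alpha_{j-1}\sigma$, where $\sigma$ is not a unit and hence is
nilpotent. Thus the hypotheses of Lemma~\ref{lem:family} hold in
$C_\fq$. They involve finitely many elements and equations, so they
hold in $R=C[1/s]$ for some $s\notin\fq$. Replacing $s$ by a power, we
may assume that $s$ and $s^2$ have the same annihilator. Then $sC\to R$
is injective, and so is
\begin{equation}\label{eq:inj}
 C\to C/sC\times R.
\end{equation}

Expand $V-1$ in the basis $(a_m\otimes a_n)T^r$. It has only finitely
many nonzero coefficients, and they lie in $tR[t]$. Substitute $t=s^M$.
For large $M$ all the coefficients then lie in $sC$. So we obtain a
polynomial $\widetilde V$ over $A\otimes_CA$ with
$\widetilde V\equiv1\pmod s$. Define a $C$-linear map $\Delta'$ by
\[ \Delta'(a(T))=(a(T)\otimes a(T))\,\widetilde V(T). \]
It is $\Delta$ over $C/sC$, and it is a specialization of $\Delta^t$
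over $R$. By the injectivity of (\ref{eq:inj}), $(A,\Delta',\vep)$ is a
bialgebra. It is a Hopf algebra over every $k(\fp)$, so the
endomorphism $h\otimes h'\mapsto\Delta'(h)(1\otimes h')$ of
$A\otimes A$ is bijective by Lemma~\ref{lem:fibre}. This says that the
monoid of algebra homomorphisms $A\to B$ is a group for every $B$. So
there is an antipode.

Over $k(\fq)$ we have $t\ne0$, and our Hopf algebra has a quotient with
the group-like element $1+tx$. The iterates of the reduced coproduct
$h\mapsto\Delta'(h)-h\otimes1-1\otimes h$ of this quotient send $tx$ to
the nonzero elements $(tx)^{\otimes n}$. But in $\cala_\lambda$, and
hence in each of its quotients, every element of the augmentation ideal
is killed by some iterate of the reduced coproduct. So the two
structures are not isomorphic.
\end{proof}

Propositions~\ref{pp:uniq}, \ref{pp:a} and~\ref{pp:b} together prove
Theorem~\ref{thm:main}.

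\begin{exam}\label{ex:rings}
\begin{enumerate}
\item Let $C$ be reduced and Noetherian. Uniqueness holds if and only
if every connected component of $\mathrm{Spec}\,C$ has a point of
characteristic zero, and $\lambda$ lies in no minimal prime of positive
residue characteristic.
\item Let $\lambda$ be an indeterminate. Uniqueness holds over
$(\ZZ/p^2)[\lambda]$. It fails over the quotient $\FF_p[\lambda]$ and
over the localization $(\ZZ/p^2)[\lambda,\lambda^{-1}]$.
\item Uniqueness holds over $\ZZ[\lambda]/(4,2\lambda,\lambda^2)$,
which has eight elements.
\end{enumerate}
\end{exam}

\begin{exam}\label{ex:nn}
We show that Theorem~\ref{thm:main} does not extend to all rings. Let
$R=\FF_p[t_0,t_1,\ldots]/(t_0^2,t_1^2,\ldots)$, with maximal ideal
$\fn$. Let $C=\ZZ\times_{\FF_p}R=\ZZ\oplus\fn$ and $\lambda=0$. The
only minimal prime of $C$ is $\fn$, and $C/\fn=\ZZ$, so (a) and (b)
fail.

Define additive polynomials in $R[T]$ by $f_0=T$ and
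$f_{i+1}=f_i^p-t_if_i$. For $n=\sum n_ip^i$ with $0\le n_i<p$, put
$F_n=\prod f_i^{n_i}$. This is monic of degree $n$, and by Lucas's
theorem $F_n(T+U)=\sum_m\binom nm F_m(T)F_{n-m}(U)$. The $F_n$ with
$n\ge p^i$ span the Hopf ideal $(f_i)$ of $R[T]$, where $T$ is
primitive. So the union of the duals of the $R[T]/(f_i)$ is a Hopf
algebra. In the basis dual to $(F_n)$, its underlying algebra is $A_0$.
It agrees with $\cala_0$ modulo $\fn$. Together with $\cala_0$ over
$\ZZ$, it therefore defines a Hopf structure on $A_0$ over $C$.

Over $R$, a primitive element is a functional $f\mapsto bf'(0)$ that
kills some $f_i$. Since $f_i'(0)=\pm t_0\cdots t_{i-1}\ne0$, we have
$b\in\fn$. So all primitive elements vanish modulo $\fn$. This is not
the case in $\cala_0$.
\end{exam}

\section{Isomorphisms between Hopf algebras of different weights}
\label{sec:iso}

We deduce Theorem~\ref{thm:iso} from a description of all the
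homomorphisms, and then solve the equations (\ref{eq:rec}) in the cases
of Corollary~\ref{co:iso}. We write $a_{\lambda,n}$ for the basis of
$A_\lambda$.

\begin{prop}\label{pp:hom}
The Hopf algebra homomorphisms $\varphi:\cala_\lambda\to\cala_\nu$
correspond bijectively to the choices of an element $c\in C$ and, for
each prime $p$, of a solution of {\rm(\ref{eq:rec})} with $c_0=c$. The
correspondence is given by $c_i=\pi\varphi(x_{p,i})$. The map $\varphi$
is an isomorphism if and only if $c$ is a unit.
\end{prop}

\begin{proof}
Let $C_\nu$ denote the module $C$ with the product
$(b,b')\mapsto\nu bb'$. A linear map $f:A_\lambda\to C$ with $f(1)=0$
satisfies $f^{\star m}(a_{\lambda,n})=0$ for $m>n$. So by
Lemma~\ref{lem:univ}, the homomorphisms $\varphi$ correspond to the
homomorphisms $f:A_\lambda^+\to C_\nu$ of algebras without identity.
The $p$th power of $b$ in $C_\nu$ is $\nu^{p-1}b^p$. By
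Lemma~\ref{lem:pres}, giving $f$ is therefore the same as giving values
$c_i=f(x_{p,i})$ that satisfy (\ref{eq:rec}).

We have $\varphi(a_{\lambda,n})=c^na_{\nu,n}+{}$lower terms. So
$\varphi$ is bijective if $c$ is a unit. Conversely, an isomorphism is
bijective on the modules of primitive elements, which are
$Ca_{\lambda,1}$ and $Ca_{\nu,1}$. Then $c$ is a unit.
\end{proof}

This proves Theorem~\ref{thm:iso}. When $c$ is a unit, the equation
with $i=0$ gives
\begin{equation}\label{eq:first}
 (c\nu)^{p-1}\equiv\lambda^{p-1}\pmod{pC}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{co:iso}]
The equations (\ref{eq:rec}) can be solved for any $c$ when
$\lambda^{p-1}$ and $\nu^{p-1}$ lie in $pC$, and in particular when $p$
is invertible. This proves the first statement. If $pC=0$, only the
prime $p$ matters. Then (\ref{eq:first}) is necessary, and when it
holds we may take $c_i=0$ for $i\ge1$. This proves the second.

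In the third statement the case $\lambda=\nu=0$ is trivial. Both
conditions are symmetric in $\lambda$ and $\nu$, so we may assume
$\lambda\ne0$.

Suppose that $\cala_\lambda\cong\cala_\nu$. Put $B=C[1/\lambda]$ and
$s=c\nu/\lambda\in B$. By (\ref{eq:first}),
$s^{p-1}\equiv1\pmod{pB}$ for every $p$. Since $B$ has a finite residue
field, $s\ne0$. By generic freeness there is a nonzero $d\in\ZZ[s]$
such that $B[1/d]$ is a free module over $E=\ZZ[s,1/d]$. So every
maximal ideal of $E$ lies under a prime of $B[1/d]$. Its residue field
is finite and is generated by the image of $s$, so by the congruence it
is a prime field. If $s$ were transcendental, we could choose $p$ with
$d\not\equiv0\pmod p$ and map $s$ to an element of
$\overline{\FF}_p\setminus\FF_p$ that is not a root of $d$, a
contradiction. So $s$ is algebraic, and $E$ agrees with the ring of
integers of $\QQ(s)$ after inverting an integer. Thus all but finitely
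many primes split completely in $\QQ(s)$. By the Chebotarev density
theorem, $s\in\QQ$.

Changing the sign of $c$ if necessary, which preserves
(\ref{eq:first}), write $s=m/n$ with $m,n$ coprime and positive. Then
$m\lambda=nc\nu$, and (\ref{eq:first}) gives
$(m^{p-1}-n^{p-1})\lambda^{p-1}\in pC$. If $p\mid mn$, the first factor
is prime to $p$. So $\lambda^{p-1}\in pC$, and then $\nu^{p-1}\in pC$
by (\ref{eq:first}).

Conversely, let $m,n,c$ be as in the statement and put $s=m/n$. For
$p\mid mn$ the equations are solvable, as noted above. For $p\nmid mn$,
let $c_i\in C[1/p]$ be defined by (\ref{eq:rec}). Put
\begin{equation}\label{eq:s}
 s_0=s,\qquad s_{i+1}=(s_i^p-s_i)/p .
\end{equation}
Then $s_i\in\ZZ_{(p)}$, and $\nu c_i=\lambda^{p^i}s_i$ by induction. So
$c_i=c\lambda^{p^i-1}s_i/s$ lies in
$C[1/p]\cap(C\otimes\ZZ_{(p)})=C$.
\end{proof}

\begin{exam}\label{ex:trunc}
The system (\ref{eq:rec}) cannot be truncated. Let $C=\ZZ_{(p)}[u]$,
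$\lambda=1$ and $\nu=1+p^Mu$ with $M\ge1$. A unit $c$ of $C$ lies in
$\ZZ_{(p)}$. Define $s_i\in\QQ[u]$ by (\ref{eq:s}) with $s=c\nu$, so
that the solution of (\ref{eq:rec}) in $\QQ[u]$ satisfies
$\nu c_i=s_i$. By induction, for $i\le M$ we have
$s_i=r_i+p^{M-i}w_i$, where $r_i\in\ZZ_{(p)}$ and $w_i\in C$ is
nonconstant modulo $p$. By Gauss's lemma, $c_1,\ldots,c_M\in C$. But
$s_M^p\not\equiv s_M\pmod p$, so $c_{M+1}\notin C$. Thus the first $M$
equations are solvable for every prime, although
$\cala_\lambda\not\cong\cala_\nu$.
\end{exam}

\begin{exam}\label{ex:false}
Theorem 1.2 of~\cite{AGKO} asserts that $(\lambda)=(\nu)$ implies
$\cala_\lambda\cong\cala_\nu$, that the converse holds over
$\QQ$-algebras, and that $\cala_\lambda\cong\cala_\nu$ always implies
$\sqrt{(\lambda)}=\sqrt{(\nu)}$.

The last two assertions fail for $C=\QQ$, $\lambda=0$ and $\nu=1$, by
Corollary~\ref{co:iso}. The proof in~\cite{AGKO} assumes that the image
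of $a_{\lambda,1}$ has no constant term, whereas for the coproduct used
there the primitive generator is $a_{\lambda,1}-\lambda$. What is true,
by (\ref{eq:first}), is that an isomorphism forces
$(p,\lambda^{p-1})=(p,\nu^{p-1})$ for every prime $p$.

The first assertion holds when $\lambda$ is a unit multiple of $\nu$,
but not in general. Let $C=\FF_2[u,v,w]/(u(1-vw))$, $\lambda=u$ and
$\nu=uv$. This is a standard example of two generators of one ideal
that are not unit multiples of each other. Indeed, $C$ embeds in
$\FF_2[v,w]\times\FF_2[u,v^{\pm1}]$, where a unit of $C$ has the form
$(1,v^r)$. The two coordinates agree in $\FF_2[v^{\pm1}]$, so $r=0$.
Thus $1$ is the only unit, and $\lambda\ne\nu$. By the second statement
of Corollary~\ref{co:iso}, $\cala_\lambda\not\cong\cala_\nu$.
\end{exam}

\end{document}
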